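\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\eps{{\varepsilon}}
\def\reals{\mathbb{R}}
\def\integers{\mathbb{Z}}
\def\ba{\mathbf{a}}
\def\bc{\mathbf{c}}
\def\brc{{\bar c}}
\def\hc{{\hat c}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\fh{\mathfrak{h}}
\def\tf{{\tilde f}}
\def\tg{{\tilde g}}
\def\ttau{{\tilde\tau}}
\def\tmu{{\tilde\mu}}
\def\tnu{{\tilde\nu}}
\def\tOmega{{\tilde\Omega}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Infinite measure mixing via a maximum principle.}
\author{Claude}
\date{Autonomous unpublished manuscript}

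\begin{document}
\maketitle

\section{Introduction}

For a flow $g_t$ preserving an infinite measure $\nu$, the correlations
$\nu(\cA\cap g_{-t}\cB)$ of sets of finite measure typically tend to zero. The flow is
{\em Krickeberg mixing} \cite{Kr} if a single normalizing factor makes them converge to
$\nu(\cA)\nu(\cB)$ for all sufficiently regular sets. When the return times to a section are
independent, this is the strong renewal theorem \cite{GL, Er, Don, CD}. Regular variation of
their tail with exponent $\alpha>\frac12$ is then enough, while for $\alpha\le\frac12$ one
needs local information as well. Maps with a neutral fixed point are treated in
\cite{T2, MT1, G}. For flows, Melbourne and Terhesiu \cite{MT2} proved mixing for
$\alpha>\frac12$ by operator renewal theory. Dolgopyat and N\'andori \cite[Theorem 5.1]{DN}
proved it in the whole range $0<\alpha<1$ for suspensions of the Liverani--Saussol--Vaienti
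(LSV) map under an irrational piecewise H\"older roof. Their proof combines the aperiodic
and the lattice local limit theorems of \cite{AD}, an anticoncentration inequality, and a
multiscale local large deviation estimate. We know of no other proof covering
$\alpha\le\frac12$.

This note proves the theorem of Dolgopyat and N\'andori without any of these ingredients, and
without spectral perturbation theory or Tauberian theorems. The point is that the expected
answer, $t^{\alpha-1}$, solves the renewal equation with an integrable source term. Subtracting
a slightly smaller power turns it into a supersolution, so the maximum principle gives an
upper bound of the right order. Compactness and a Liouville property then determine the
limit up to a factor, which is read off from the explicit solution. The argument does not
distinguish between $\alpha>\frac12$ and $\alpha\le\frac12$, nor between periodic and
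aperiodic roofs, and it allows any H\"older exponent.

In Section \ref{ScAbs} we state a renewal theorem and derive it from two propositions, which
are proved in Section \ref{ScTools}. Section \ref{ScLSV} applies it to the LSV map and gives
our main result, Theorem \ref{ThLSV}. These three sections use only textbook analysis.
The paper \cite{DN} also contains a conditional mixing criterion (Theorem 2.6 there), in which
the local limit theorem and the local large deviation bound are hypotheses. We do not need it,
but Section \ref{ScLLT} gives it a short proof. That proof is a condensed form of the argument
of \cite{GL, DN} rather than a new method.

The scheme of compactness followed by a Liouville property is Feller's proof of Blackwell's
theorem \cite[Ch.~XI]{F}, based on the Choquet--Deny lemma \cite{ChD}. Versions for Markov
chains appear in \cite{Ke, Ko} and, combined with test function bounds, in \cite{DKW}. It is
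classical that $t^{\alpha-1}$ is the potential density of the stable subordinator, and powers
are the usual barriers for fractional operators. Other real variable methods for intermittent
maps, in discrete time and under convexity assumptions, are developed in \cite{T2, KW}. Our
contribution is to make Feller's scheme work at the scale $t^{\alpha-1}$ for intermittent
flows. The method needs a power saving in the asymptotics of the branches, which the LSV map
provides. It does not address general regularly varying tails.

\section{Abstract setting}
\label{ScAbs}
\subsection{Results.}
Let $X=[0,1]$, let $f:X\to X$ preserve a probability measure $\mu$ of full support, and let
$\tau$ be a roof function. Suppose that for $n\ge1$ we are given maps $\psi_n:X\to X$ and
positive functions $p_n$, $T_n$ on $X$ such that $\sum_n p_n=1$, almost everywhere
$f\circ\psi_n=\mathrm{id}$ and $\tau\circ\psi_n=T_n$, and
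$$ P\xi=\sum_n p_n\cdot\xi\circ\psi_n $$
is the transfer operator of $f$, that is, $\mu(P\xi\cdot\zeta)=\mu(\xi\cdot\zeta\circ f)$.
Put $T_0=0$. We make two assumptions. Below, $C$ denotes various constants, and all estimates
are uniform on $X$.

\medskip\noindent
{\bf (H1)} There are $0<\alpha<1$, $\ell>0$, $\delta>0$ and a positive continuous function
$\kappa$ such that
$$ p_n=\kappa\, n^{-1-\alpha}\left(1+O(n^{-\delta})\right),\qquad
T_n-T_{n-1}=\ell+O(n^{-\delta}),\qquad \psi_n\to0. $$
Moreover, $T_n-T_{n-1}\ge\sigma$ for some $\sigma>0$ and all $n\geq 1$.

\medskip\noindent
{\bf (H2)} $\Lip(\psi_n)\le\frac12$, and for some $0<\eta\le1$
$$ |p_n(y)-p_n(y')|\le Cp_n(y)|y-y'|,\qquad |T_n(y)-T_n(y')|\le Cn|y-y'|^\eta. $$

We may and do assume that $\delta<\min(\alpha,1-\alpha)$. By (H1),
$T_n=\ell n(1+O(n^{-\delta}))$, and so
\begin{equation}
\label{Tail}
\mu(\tau>t)=\mu\Big(\sum_{n:\,T_n>t}p_n\Big)\sim\frac{\bc}{t^{\alpha}},\qquad
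\bc=\frac{\mu(\kappa)\ell^\alpha}{\alpha}.
\end{equation}

\begin{defn}
As in \cite{DN}, $\tau$ is {\em rational} if there are a number $a$ and a measurable function
$\fh$ with $\tau-\fh+\fh\circ f\in a\integers$ almost everywhere. Otherwise it is
{\em irrational}.
\end{defn}

Let $\lambda=\mu\times\Leb$. For functions on $X\times\reals$ define
$$ R\phi(y,t)=\sum_n p_n(y)\,\phi(\psi_ny,\,t-T_n(y)),\qquad U=\sum_{k\ge0}R^k. $$
These operators are positive and commute with translations in $t$. We apply $U$ only to
functions which vanish for all sufficiently negative $t$. Since $T_n\ge n\sigma$, both sums
are then locally finite, and
\begin{equation}
\label{Renewal}
U\phi=\phi+RU\phi,\qquad U(\phi-R\phi)=\phi.
\end{equation}
Call such a function {\em admissible} if it is bounded, Borel, continuous $\lambda$-almost
everywhere, and $O(t^{-1-\delta})$ as $t\to\infty$.

\begin{theorem}
\label{ThRen}
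Assume (H1) and (H2), and let $\tau$ be irrational. Then for every admissible $\phi$,
uniformly in $y$,
$$ \lim_{t\to\infty}t^{1-\alpha}\,U\phi(y,t)=\hc\,\lambda(\phi),\qquad\text{where}\quad
\hc=\frac{\sin\pi\alpha}{\pi\bc}. $$
\end{theorem}

The proof rests on two propositions. We regard functions of $t$ as functions on
$X\times\reals$, and put
$$ W_\beta(t)=t^{\beta-1}1_{t\ge1},\qquad W=W_\alpha,\qquad E=W-RW,\qquad \gamma=\delta/2. $$

\begin{proposition}
\label{PrBound}
Under (H1), $E=O(t^{-1-\delta})$ and $UW_{-\gamma}\le CW$.
\end{proposition}

\begin{proposition}
\label{PrFlat}
Under the assumptions of Theorem \ref{ThRen}, if $\phi$ is Lipschitz with compact support and
$s\in\reals$, then
$$ U\phi(y,t+s)-U\phi(y,t)=o(W(t))\quad\text{as } t\to\infty. $$
\end{proposition}

\subsection{Proofs.}
We first recall a standard fact, which goes back to \cite{DF}.

\begin{lemma}
\label{LmUnique}
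If $m$ is a finite measure with $m(P\xi)=m(\xi)$ for all continuous $\xi$, then $m$ is a
multiple of $\mu$. In particular, $f$ is ergodic.
\end{lemma}

\begin{proof}
By (H2), $\Lip(P\xi)\le\frac12\Lip(\xi)+C\sup|\xi|$. Hence for Lipschitz $\xi$ the averages
$\frac1N\sum_{k<N}P^k\xi$ have a uniform limit point $\xi_*=P\xi_*$. The sets where $\xi_*$ is
maximal and minimal are closed and are mapped into themselves by $\psi_1$, so both contain the
fixed point of $\psi_1$. Thus $\xi_*$ is the constant $\mu(\xi)$, and
$m(\xi)=m(\xi_*)=m(X)\mu(\xi)$. For ergodicity, let $m$ be the restriction of $\mu$ to an
invariant set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThRen}]
Given $y_k\in X$ and $t_k\to\infty$, define positive measures on $X\times\reals$ by
$$ \Lambda_k(\phi)=\frac{U\phi(y_k,t_k)}{W(t_k)}. $$
Proposition \ref{PrBound}, applied to translates of $W_{-\gamma}$, shows that they are
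uniformly bounded on each compact set. So we may pass to a subsequence which converges vaguely
to a measure $\Lambda$. By Proposition \ref{PrFlat}, $\Lambda$ is invariant under translations
in $t$. Therefore $\Lambda=m\times\Leb$ for a finite measure $m$. Proposition \ref{PrBound}
also gives
$$ \Lambda_k\left(t^{-1-\delta}1_{t>M}\right)\le M^{-\gamma}\Lambda_k(W_{-\gamma})
\le CM^{-\gamma}\qquad (M\geq 1). $$
Hence $\Lambda_k(\phi)\to\Lambda(\phi)$ for every admissible $\phi$ which is continuous
$\Lambda$-almost everywhere. It remains to show that $\Lambda=\hc\lambda$.

Let $\phi(y,t)=\xi(y)\chi(t)$ be continuous with compact support. Then $R\phi$ is continuous
and $O(t^{-1-\alpha})$, so it is admissible. By \eqref{Renewal}, $\Lambda_k(\phi-R\phi)=0$ for
large $k$. In the limit we get $m(P\xi)=m(\xi)$, and Lemma \ref{LmUnique} gives
$\Lambda=c\lambda$ for some $c\geq 0$.

The function $E$ is admissible, its discontinuities lying on the graphs $t=1+T_n(y)$, $n\ge0$.
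Since $UE=W$, we have $\Lambda_k(E)=1$, and so $c\lambda(E)=1$. Finally, by \eqref{Tail} and
dominated convergence,
\begin{align*}
\lambda(E)&=\lim_{M\to\infty}\int_X\int_{M-\tau(x)}^MW(t)\,dt\,d\mu(x)
=\lim_{M\to\infty}\int_1^Mt^{\alpha-1}\mu(\tau>M-t)\,dt\\
&=\bc\int_0^1s^{\alpha-1}(1-s)^{-\alpha}ds=\frac{\pi\bc}{\sin\pi\alpha}.
\end{align*}
Thus $c=\hc$.
\end{proof}

\section{Tools.}
\label{ScTools}
\subsection{Maximum principle.}
On power functions, $I-R$ acts asymptotically as a derivative of order $\alpha$.

\begin{lemma}
\label{LmPower}
For $0<\beta\le\alpha$ we have, as $t\to\infty$,
$$ (W_\beta-RW_\beta)(y,t)=\kappa(y)\ell^\alpha J_\beta\,t^{\beta-\alpha-1}+O(t^{-1-\delta}), $$
where $J_\alpha=0$ and $J_\beta<0$ for $\beta<\alpha$.
\end{lemma}

\begin{proof}
Fix $y$, and let $q$ be the probability density obtained by spreading the mass $p_n$ uniformly
over $[T_n,T_{n+1})$. By (H1),
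$$ q(s)=\kappa\ell^\alpha s^{-1-\alpha}+O(s^{-1-\alpha-\delta})\quad\text{for all } s>0. $$
(For bounded $s$ the error term absorbs both $q$ and the main term.) Let
$w(t)=t^{\beta-1}1_{t>0}$. Rescaling $s$ by $t$ we get
$$ w(t)-(q*w)(t)=\int_0^\infty\big(w(t)-w(t-s)\big)q(s)\,ds
=\kappa\ell^\alpha J_\beta t^{\beta-\alpha-1}+O(t^{\beta-\alpha-1-\delta}), $$
where
$$ J_\beta=\int_0^\infty\frac{1-w(1-s)}{s^{1+\alpha}}\,ds. $$
The integral in the error term converges at $0$ because $\alpha+\delta<1$. For $\beta=\alpha$
the last integrand has the primitive $\big((1-s)_+^\alpha-1\big)/(\alpha s^\alpha)$, which
vanishes at $0$ and at $\infty$. So $J_\alpha=0$. Also, $J_\beta$ is strictly increasing in
$\beta$.

For $t\geq 1$ we have $W_\beta(t)=w(t)$, and since the gaps $T_{n+1}-T_n$ are bounded,
$$ |RW_\beta-q*w|\le q*e,\qquad\text{where}\quad e(t)=\sup_{0\le a\le C}|W_\beta(t+a)-w(t)|. $$
Both $q$ and $e$ are integrable. At $+\infty$ they are $O(t^{-1-\alpha})$ and
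$O(t^{\beta-2})$ respectively, so both are $O(t^{-1-\delta})$. Splitting the convolution at
$t/2$ gives $q*e=O(t^{-1-\delta})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PrBound}]
The bound on $E$ is Lemma \ref{LmPower} with $\beta=\alpha$. Next, let
$V=2W-W_{\alpha-\gamma}$, so that $W\le V\le2W$. By the lemma there are $K$ and $t_0$ such
that
$$ K(V-RV)\ge W_{-\gamma}\quad\text{for } t\ge t_0. $$
The function $u=UW_{-\gamma}$ vanishes for $t<1$ and is bounded for $t\le t_0$. Increasing $K$
we get $u\le KV$ for $t\le t_0$. If this inequality holds for $t\le t_1$, where $t_1\ge t_0$,
then for $t_1<t\le t_1+\sigma$
$$ u=W_{-\gamma}+Ru\le W_{-\gamma}+KRV\le KV. $$
By induction it holds for all $t$.
\end{proof}

\subsection{Liouville property.}

\begin{lemma}
\label{LmLiouville}
If $\tau$ is irrational, then every bounded uniformly continuous function $v$ on
$X\times\reals$ with $Rv=v$ is constant.
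\end{lemma}

\begin{proof}
We first show that $v$ has period $\ell$ in $t$. Let $\Delta(y,t)=v(y,t)-v(y,t-\ell)$ and
$M=\sup|\Delta|$. Put $a_n=v(\psi_ny,t-T_n(y))$. By (H1) and uniform continuity,
$$ \Delta(\psi_ny,t-T_n(y))=a_n-a_{n+1}+o(1)\quad\text{as } n\to\infty, $$
uniformly in $(y,t)$. Since $a_n$ is bounded, summation by parts gives
$$ \sum_{n\ge N}p_n(y)\Delta(\psi_ny,t-T_n(y))
=\kappa(y)\sum_{n\ge N}\frac{a_n-a_{n+1}}{n^{1+\alpha}}+o(N^{-\alpha})=o(N^{-\alpha}). $$
On the other hand, $\sum_{n<N}p_n\le1-cN^{-\alpha}$ for some $c>0$. So $\Delta=R\Delta$ implies
$M\le(1-cN^{-\alpha})M+o(N^{-\alpha})$, and $M=0$.

Now let $b\in\frac{2\pi}{\ell}\integers$ and $\xi(y)=\int_0^\ell v(y,t)e^{ibt}dt$. From $v=Rv$
we get $\xi=P(e^{ib\tau}\xi)$ almost everywhere. Hence
$$ \mu\left(|e^{ib\tau}\xi-\xi\circ f|^2\right)
=2\mu(|\xi|^2)-2\,\mathrm{Re}\,\mu\left(P(e^{ib\tau}\xi)\,\bar\xi\right)=0. $$
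By ergodicity $|\xi|$ is constant, and so is $\xi$ if $b=0$. If $b\ne0$ and $\xi\ne0$, then
writing $\xi=|\xi|e^{-ib\fh}$ we find $\tau-\fh+\fh\circ f\in\frac{2\pi}{b}\integers$, which
is excluded. Thus the zeroth Fourier coefficient of $v$ is constant and the others vanish.
\end{proof}

\subsection{Compactness.}
We will use the estimate
\begin{equation}
\label{Conv}
\sum_n n^{\delta-1-\alpha}\,W(t-T_n(y))\le CW(t).
\end{equation}
For $t<1$ both sides vanish. For $t\ge1$ the terms with $T_n\le t/2$ contribute $O(W(t))$,
because $\delta<\alpha$. In the other terms $n\ge t/C$, while $\sum_nW(t-T_n)\le Ct^\alpha$
since the $T_n$ are $\sigma$-separated. So these terms contribute $O(t^{\delta-1})$, which
proves \eqref{Conv}. In particular,
\begin{equation}
\label{ConvTail}
\sum_{n>N}p_n(y)\,W(t-T_n(y))\le CN^{-\delta}W(t).
\end{equation}

\begin{proof}[Proof of Proposition \ref{PrFlat}]
After a translation, $\phi$ is supported in $\{t\ge2\}$. Let $u=U\phi$. We have
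$|\phi|\le CW_{-\gamma}$, and $|\phi(y,t+s)-\phi(y,t)|\le C|s|W_{-\gamma}(t)$ for $|s|\le1$.
So Proposition \ref{PrBound} gives, for all $t$ and $t'$,
\begin{equation}
\label{RegT}
|u|\le CW,\qquad |u(y,t)-u(y,t')|\le C|t-t'|^\delta\big(W(t)+W(t')\big).
\end{equation}
To control the dependence on $y$, let
$$ D(y,t)=\sup_{y'\ne y}\frac{|u(y,t)-u(y',t)|}{|y-y'|^{\eta\delta}}\in[0,\infty],\qquad
\theta=2^{-\eta\delta}. $$
In the sum $Ru(y,t)=\sum_np_n(y)u(\psi_ny,t-T_n(y))$ replace $y$ by $y'$ first in $\psi_n$,
then in $p_n$, and then in $T_n$. The first replacement changes the sum by at most
$\theta|y-y'|^{\eta\delta}RD(y,t)$. By (H2) and \eqref{RegT}, the other two change it by at
most
$$ C|y-y'|^{\eta\delta}\sum_nn^{\delta-1-\alpha}\big(W(t-T_n(y))+W(t-T_n(y'))\big). $$
Hence $u=\phi+Ru$ and \eqref{Conv} give $D\le CW+\theta RD$. We iterate this inequality. Since
$D$ vanishes for $t<1$, at any given point $R^kD=0$ for large $k$. Also
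$R^kW=R^kUE\le U|E|\le CW$ by Proposition \ref{PrBound}. Therefore
\begin{equation}
\label{RegY}
D\le C\sum_{k\geq 0}\theta^kR^kW\le CW.
\end{equation}

By \eqref{RegT}, \eqref{RegY} and the Arzel\`a--Ascoli theorem, every sequence $t_k\to\infty$
has a subsequence along which $u(y,t_k+t)/W(t_k)$ converges, uniformly on compact subsets of
$X\times\reals$, to a bounded uniformly continuous function $v(y,t)$. Estimate
\eqref{ConvTail} lets us pass to the limit in $u=\phi+Ru$, so $v=Rv$. By Lemma
\ref{LmLiouville}, $v$ is constant, and the proposition follows.
\end{proof}

\section{LSV map.}
\label{ScLSV}
\subsection{The result.}
Let $r>1$ and $\alpha=1/r$. The LSV map \cite{LSV} of $X=[0,1]$ is
$$ \tf(x)=\begin{cases}x(1+(2x)^r)&\text{if } x<1/2,\\ 2x-1&\text{if } x\ge1/2.\end{cases} $$
Let $\tmu$ be its $\sigma$-finite ergodic absolutely continuous invariant measure, which is
unique up to scaling \cite{T1}. We normalize it by $\tmu([1/2,1])=1$. As we recall below,
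$\tmu$ is equivalent to Lebesgue measure and its density $\tilde h$ is continuous on
$[1/2,1]$. Let $\ttau$ be a positive function which is H\"older on $[0,1/2)$ and on $(1/2,1]$,
with an arbitrary exponent $\eta\in(0,1]$. Write $\ttau_i=\sum_{j<i}\ttau\circ\tf^j$ and
$\tnu=\tmu\times\Leb$. Let $\tg_t$ be the suspension semiflow on
$\tOmega=\{(x,s):0\le s<\ttau(x)\}$.

\begin{theorem}
\label{ThLSV}
Let $\ttau$ be irrational with respect to $\tf$. Let $\cA,\cB\subset\tOmega$ be Borel sets
lying over $[\eps,1]$ for some $\eps>0$, and suppose that $\partial\cA$ has zero area. Then
$$ \lim_{t\to\infty}t^{1-1/r}\,\tnu(\cA\cap\tg_{-t}\cB)=\hc\,\tnu(\cA)\tnu(\cB),\qquad
\hc=\frac{4\sin(\pi/r)}{\pi\tilde h(1/2)}\left(\frac{r}{\ttau(0)}\right)^{1/r}. $$
\end{theorem}

This contains \cite[Theorem 5.1]{DN}, where each of the two sets is the product of a set with
null boundary and an interval.

We prove the theorem in the following form. Let $\Phi,\Psi$ be bounded Borel functions with
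compact support in $(0,1]\times\reals$, with $\Phi$ continuous almost everywhere, and let
$$ \cC(t)=\sum_{i\ge0}\iint\Phi(x,a)\,\Psi(\tf^ix,\,a+t-\ttau_i(x))\,d\tmu(x)\,da. $$
Then
\begin{equation}
\label{Corr}
t^{1-\alpha}\,\cC(t)\to\hc\,\tnu(\Phi)\tnu(\Psi).
\end{equation}
The theorem is the case $\Phi=1_\cA$, $\Psi=1_\cB$.

In proving \eqref{Corr} we may assume that $\inf\ttau>0$. Indeed, $\ttau$ can approach zero
only near $1/2$. So $\ttau+\chi-\chi\circ\tf$ has positive infimum if $\chi$ is a small
positive multiple of $x(1-x)$. Passing to this roof and to the functions $\Phi(x,a-\chi(x))$,
$\Psi(x,a-\chi(x))$ preserves the hypotheses and both sides of \eqref{Corr}.

\subsection{The induced system.}
We use the jump transformation (see \cite{T1}) rather than a first return map. It is defined on
the whole interval, so sets outside $[1/2,1]$ need no separate treatment. The estimates in
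this subsection are classical.

Let $\psi_1(y)=(1+y)/2$, and let $\psi_{n+1}(y)\in[0,1/2]$ be the preimage of $\psi_n(y)$
under the left branch of $\tf$. Then $\psi_n$ maps $X$ onto $Y_n=[z_n,z_{n-1}]$, where $z_0=1$
and $z_n=\psi_n(0)\downarrow0$. On the interior of $Y_n$ put $f=\tf^n$ and $\tau=\ttau_n$. Let
$T_n=\sum_{j=1}^n\ttau\circ\psi_j$, extended from $(0,1)$ to $X$ by continuity.

\begin{lemma}
\label{LmLSV}
The map $f$ preserves a probability measure $\mu$ with a positive Lipschitz density $h$.
Conditions (H1) and (H2) hold, with $\ell=\ttau(0)$ and $\bc=\frac12h(0)(\ell/r)^\alpha$.
If $\ttau$ is irrational, then so is $\tau$.
\end{lemma}

\begin{proof}
The numbers $\zeta_n=(2z_n)^{-r}$ tend to infinity and satisfy
$$ \zeta_{n-1}=\zeta_n(1+1/\zeta_n)^{-r}=\zeta_n-r+O(1/\zeta_n). $$
Hence $\zeta_n\sim rn$, and then $\zeta_n=rn+O(\log n)$. Thus $z_n=O(n^{-\alpha})$ and
$$ |Y_n|=\tfrac12\zeta_n^{-1-\alpha}=\tfrac12(rn)^{-1-\alpha}\left(1+O(n^{-\alpha})\right). $$

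We have $\psi_n'=\psi_{n-1}'/\tf'\circ\psi_n\le\frac12$, and $\log\tf'$ is Lipschitz on the
left branch. Consider the probability densities $\rho_n=\psi_n'/|Y_n|$. The function
$\log(\rho_n/\rho_{n-1})$ vanishes somewhere and has oscillation $O(|Y_n|)$, so it is
$O(|Y_n|)$. Summing, we get $\rho_n=\rho_\infty(1+O(n^{-\alpha}))$ for a positive continuous
probability density $\rho_\infty$. In particular $\psi_n'\le C|Y_n|$, and so
$\Lip(\log\psi_n')\le C\sum_j|Y_j|=:K$.

It follows that the operator $\xi\mapsto\sum_n\psi_n'\cdot\xi\circ\psi_n$ preserves the
compact convex set of probability densities with $\Lip(\log\xi)\le2K$. Let $h$ be a fixed
point, $d\mu=h\,dx$, and $p_n=\psi_n'\cdot h\circ\psi_n/h$. Then $\mu$ is invariant and $P$ is
its transfer operator. The functions $\log p_n$ are uniformly Lipschitz, and
$$ p_n=\kappa\,n^{-1-\alpha}\left(1+O(n^{-\alpha})\right),\qquad
\kappa=\frac{h(0)\rho_\infty}{2r^{1+\alpha}h}. $$
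This also gives the value of $\bc$. The differences $T_n-T_{n-1}=\ttau\circ\psi_n$ are
uniformly $\eta$-H\"older, are at least $\inf\ttau$, and equal $\ttau(0)+O(n^{-\alpha\eta})$.
This proves (H1) and (H2).

Finally, suppose that $\Delta=\tau-\fh+\fh\circ f$ takes values in $a\integers$. Off $Y_1$ we
have $f\circ\tf=f$ and $\tau=\ttau+\tau\circ\tf$. So $\ttau-\fh+\fh\circ\tf$ equals $\Delta$
on $Y_1$ and $\Delta-\Delta\circ\tf$ elsewhere, and $\ttau$ is rational.
\end{proof}

\begin{remark}
The same computation bounds the H\"older constant of $T_n$ by $C\sum_{j\le n}|Y_j|^\eta$,
which is unbounded when $\eta\le r/(r+1)$. This is why (H2) allows the factor $n$.
\end{remark}

Spreading $\mu|_{Y_n}$ along $x,\tf x,\dots,\tf^{n-1}x$ gives the usual formula
\begin{equation}
\label{Spread}
\tmu(G)=\sum_{1\le m\le n}\mu(p_n\cdot G\circ\psi_m).
\end{equation}
Indeed, the right side is $\tf$-invariant and ergodic because $\mu$ is $f$-invariant and
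ergodic. It is equivalent to Lebesgue measure, and it gives mass one to $Y_1$. By
\eqref{Spread}, the value of $d\tmu/d\mu$ at $\psi_my$ is $\sum_{n\ge m}p_n(y)/p_m(y)$. So
$d\tmu/d\mu$ is bounded and continuous inside each $Y_m$. On $Y_1$ we get
$\tilde h(x)=2h(2x-1)$. Hence the constants $\hc$ in Theorems \ref{ThRen} and \ref{ThLSV}
agree.

\subsection{Mixing of the flow.}

\begin{proof}[Proof of Theorem \ref{ThLSV}]
The function $\phi(x,s)=\frac{d\tmu}{d\mu}(x)\,\Phi(x,-s)$ is admissible, and
$\lambda(\phi)=\tnu(\Phi)$. Let $u=U\phi$. The operator $R$ is the transfer operator of
$F(x,s)=(fx,s+\tau(x))$ with respect to $\lambda$. Put
$$ G_t(x,s)=\sum_{j=0}^{n-1}\Psi(\tf^jx,\,t-s-\ttau_j(x))\quad\text{for } x\in Y_n. $$
Cutting each $\tf$-orbit into the blocks which make up the steps of $f$, we get
$$ \cC(t)=\sum_{k\ge0}\lambda(\phi\cdot G_t\circ F^k)=\lambda(u\,G_t). $$
If $x=\psi_ny$ and $m=n-j$, then $\tf^jx=\psi_my$ and $\ttau_j(x)=T_n(y)-T_m(y)$. Taking the
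second argument of $\Psi$ as a new variable $b$, we obtain
$$ \cC(t)=\sum_{m\geq 1}\iint\Psi(\psi_my,b)
\Big[\sum_{n\ge m}p_n(y)\,u\big(\psi_ny,\,t-b+T_m(y)-T_n(y)\big)\Big]d\mu(y)\,db. $$
On the support of $\Psi$ both $m$ and $b$ are bounded. Multiply by $t^{1-\alpha}$ and let
$t\to\infty$. By Theorem \ref{ThRen}, the $n$-th term in the bracket converges uniformly to
$\hc\,\tnu(\Phi)\,p_n(y)$. By Proposition \ref{PrBound}, $|u(x,s)|\le CW(s+M)$ for some $M$,
so by \eqref{ConvTail} the terms with $n>N$ contribute $O(N^{-\delta})$. Therefore
$$ t^{1-\alpha}\,\cC(t)\to\hc\,\tnu(\Phi)\sum_{1\le m\le n}\iint p_n(y)\Psi(\psi_my,b)\,d\mu(y)\,db. $$
By \eqref{Spread} the last sum is $\tnu(\Psi)$. This proves \eqref{Corr}.
\end{proof}

\section{Local limit criterion.}
\label{ScLLT}
\subsection{The result.}
This section is independent of the previous ones and follows the notation of \cite{DN}. Let
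$f$ be any map preserving a probability measure $\mu$ on a space $X$. Let $\tau$ be a roof
function with Birkhoff sums $\tau_k$, and suppose that $\mu(\tau>t)\sim\cL(t)t^{-\alpha}$,
where $0<\alpha<1$ and $\cL$ is slowly varying. Let $g_t$ be the suspension flow and
$\nu=\mu\times\Leb$. Put $N=t^\alpha/\cL(t)$, and let $\cR$ be the asymptotic inverse of this
function. It is regularly varying of index $1/\alpha$, and $\cR(N)\sim t$
\cite[\S1.5.7]{BGT}. Fix subsets $\cA=A\times[a_1,a_2]$ and $\cB=B\times[b_1,b_2]$ of the
phase space.

The {\em mixing local limit theorem} is one of the two statements below. In both, $\brc$ is a
constant, $\rho$ is a bounded continuous probability density on $[0,\infty)$, and $o(1)$ tends
to zero as $k\to\infty$, uniformly while $w/\cR(k)\geq 0$ stays bounded.

\medskip\noindent
(i) ({\em Aperiodic case.}) For each $l>0$,
$$ \cR(k)\,\mu\left(A\cap f^{-k}B\cap\{\tau_k\in[w-l,w]\}\right)
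=\brc\,\rho\left(\frac{w}{\cR(k)}\right)l\,\mu(A)\mu(B)+o(1). $$

\noindent
(ii) ({\em Periodic irrational case.}) $X$ is a topological space and
$\mu(\partial A)=\mu(\partial B)=0$. There are a bounded continuous function $\fh$ and numbers
$\ba$ and $h>0$, with $\ba/h$ irrational, such that for $w\in\ba k+h\integers$
\begin{multline*}
\cR(k)\int\phi\big(x,f^kx,\tau_k(x)-\fh(x)+\fh(f^kx)-w\big)\,d\mu(x)\\
=\brc\,\rho\left(\frac{w}{\cR(k)}\right)h\sum_{j\in\integers}\iint\phi(x,y,jh)\,d\mu(x)\,d\mu(y)+o(1)
\end{multline*}
for every bounded continuous $\phi$ with compact support in the last variable. As in
\cite{DN}, it is understood that indicators of sets with null boundary can be approximated in
the mean, from above and below, by continuous functions. This is automatic if $X$ is
metrizable.

\begin{theorem}[{\cite[Theorem 2.6]{DN}}]
Assume (i) or (ii). Assume also that, for large $t$ and all $k\geq 1$,
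$\mu(\tau_k\in[t,t+1])$ is bounded by a fixed finite sum of terms
\begin{equation}
\label{LLD}
\frac{C}{\cL^{\beta_2}(t)\,t^{\beta_1}k^{\beta_2}\cR^{\beta_3}(k)},\qquad
\beta_2+\frac{\beta_3}{\alpha}<1,\quad\beta_1+\alpha\beta_2+\beta_3=1.
\end{equation}
Then
$$ \cL(t)\,t^{1-\alpha}\,\nu(\cA\cap g_{-t}\cB)\to
\brc\,\alpha\int_0^\infty\frac{\rho(z)}{z^\alpha}\,dz\;\nu(\cA)\nu(\cB). $$
\end{theorem}

\subsection{Proof.}
Let $H(z)$ be the length of $[a_1,a_2]\cap[b_1+z,b_2+z]$, and let
$m_k=\mu\big(1_A\cdot1_B\circ f^k\cdot H(\tau_k-t)\big)$. For large $t$,
\begin{equation}
\label{Integral}
\cL(t)\,t^{1-\alpha}\,\nu(\cA\cap g_{-t}\cB)=\frac tN\sum_{k\ge1}m_k
=\int_0^\infty t\,m_{\lceil Ns\rceil}\,ds.
\end{equation}
In both cases, as $t\to\infty$ with $t/\cR(k)$ bounded,
\begin{equation}
\label{Unified}
\cR(k)\,m_k=\brc\,\rho\big(t/\cR(k)\big)\,\Pi(t-\ba k)+o(1),
\end{equation}
where $\Pi$ is a continuous periodic function with mean $\nu(\cA)\nu(\cB)$. In case (i),
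$\Pi$ is constant and $\ba$ is immaterial, and \eqref{Unified} follows by approximating $H$
with step functions. In case (ii),
$$ \Pi(v)=h\sum_{j\in\integers}\int_A\int_BH\big(jh+\fh(x)-\fh(y)-v\big)\,d\mu(y)\,d\mu(x). $$
To see this, choose $w\in\ba k+h\integers$ with $v=t-w\in[0,h)$ and use the test function
$1_A(x)1_B(y)H(z+\fh(x)-\fh(y)-v)$. The error is uniform in $v$ because $H$ is Lipschitz with
compact support.

Let $k=\lceil Ns\rceil$. The term \eqref{LLD} equals
$Ct^{-1}(k/N)^{-\beta_2}(\cR(k)/t)^{-\beta_3}$. By Potter's bounds \cite[\S1.5.4]{BGT}, for
any $\eps'>0$ the ratio $\cR(k)/t$ differs from $(k/N)^{1/\alpha}$ by a factor of at most
$C\max(k/N,N/k)^{\eps'}$. Using \eqref{LLD} for $s\le1$ and \eqref{Unified} for $s\ge1$, we
find $\eps>0$ such that, for large $t$,
$$ t\,m_{\lceil Ns\rceil}\le C\min(s^{-1+\eps},s^{-1-\eps}). $$
For fixed $s$ we have $t/\cR(k)\to s^{-1/\alpha}$. So by \eqref{Unified} and dominated
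convergence, \eqref{Integral} equals
$$ \brc\int_0^\infty G(s)\,\Pi(t-\ba\lceil Ns\rceil)\,ds+o(1),\qquad
G(s)=s^{-1/\alpha}\rho(s^{-1/\alpha}). $$
The bounded functions $s\mapsto\Pi(t-\ba\lceil Ns\rceil)$ have averages over each fixed
interval tending to $\nu(\cA)\nu(\cB)$. This is trivial in case (i). In case (ii) it holds
because the ergodic averages of a continuous function under an irrational rotation converge
uniformly. Since $G$ is integrable and step functions are dense in $L^1$, the limit of
\eqref{Integral} is $\brc\,\nu(\cA)\nu(\cB)\int_0^\infty G(s)\,ds$. The substitution
$s=z^{-\alpha}$ gives the stated constant. \qed

\end{document}
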